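\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\I}{\mathbb{I}}
\DeclareMathOperator{\dv}{div}

\title{A Short Construction of Global Weak Solutions to the Compressible Navier-Stokes Equations with Degenerate Viscosities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

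\begin{abstract}
We give a short proof of the theorems of Li and Xin on global weak solutions to the barotropic compressible Navier-Stokes equations with viscosities $\rho^\al$ and $(\al-1)\rho^\al$. The approximate system has one small parameter, and its main ingredient is a damping of the effective velocity. This term is compatible with the entropy, keeps the density between two positive constants, and tends to zero in $L^1$. No capillarity, artificial pressure, higher order regularization, commutator lemma or Mellet-Vasseur estimate is needed. One argument treats two and three dimensions, both stress tensors, the torus and the whole space, for all $\al>1-1/N$ and all $\ga>1$ with $\ga\ge2\al-1$.
\end{abstract}

\section{Introduction and main results}

The density $\rho\ge 0$ and the velocity $u$ of a viscous barotropic fluid in $\Omega=\T^N$ or $\Omega=\R^N$, $N=2,3$, obey
\begin{equation}\label{ns}
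\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\na\rho^\ga=\dv\bS,
\end{cases}
\end{equation}
with $\ga>1$. Our conventions are $(\na u)_{ij}=\partial_ju_i$, $(a\otimes b)_{ij}=a_ib_j$ and $(\dv\bS)_i=\partial_j\bS_{ij}$. Let $\D u$ and $\A u$ be the symmetric and antisymmetric parts of $\na u$. We write the two usual stress tensors, $h\D u+g\dv u\,\I$ and $h\na u+g\dv u\,\I$, as
\begin{equation}\label{stress}
\bS=h(\rho)(\D u+\theta\A u)+g(\rho)\dv u\,\I,\qquad\theta\in\{0,1\}.
\end{equation}

For constant $h$ and $g$, weak solutions with large data are due to Lions \cite{Lions} and Feireisl-Novotn\'y-Petzeltov\'a \cite{FNP}. In shallow water models the viscosities vanish with the density, and the energy no longer controls $\na u$ near vacuum. Lions \cite[Section 8.4]{Lions} raised the existence question for such a model. Bresch, Desjardins and Lin \cite{BD,BDL} found an additional entropy, now called the BD entropy, which is available whenever $g=\rho h'-h$ and bounds a gradient of the density. Mellet-Vasseur \cite{MV} added a logarithmic improvement of the kinetic energy bound and deduced the stability of weak solutions. What was still missing was an approximation that respects these estimates.

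This was supplied independently by Li-Xin \cite{LX} and Vasseur-Yu \cite{VY}. Li and Xin built smooth solutions of parabolic systems which satisfy the energy, BD and Mellet-Vasseur estimates at once, using three different systems according to the dimension and the stress. Vasseur and Yu treated $h=\rho$, $g=0$ on the torus, starting from weak solutions with drag and capillarity. Lacroix-Violet and Vasseur \cite{LV} shortened the second route by renormalizing in the velocity, which removes the Mellet-Vasseur estimate. Bresch-Vasseur-Yu \cite{BVY} combined that idea with the two-velocity formulation of Bresch-Desjardins-Zatorska \cite{BDZ}. They covered the symmetric stress on $\T^3$ for every $\ga>1$ and a class of viscosities containing $h=\rho^\al$, $2/3<\al<4$. Their construction involves three drag terms, capillarity, an artificial pressure, a hyperviscosity, two mollifications and a Galerkin scheme for two independent velocities. Schemes with several layers remain in use, see for instance \cite{JP}. The aim of this paper is to reach all the results of \cite{LX} by a much shorter construction.

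As in \cite{LX}, we take
\begin{equation}\label{hg}
h(\rho)=\rho^\al,\qquad g(\rho)=(\al-1)\rho^\al,
\end{equation}
and prescribe
\begin{equation}\label{ic}
\rho|_{t=0}=\rho_0,\qquad \rho u|_{t=0}=m_0.
\end{equation}
We ask only that mass, energy and BD entropy be finite:
\begin{equation}\label{data}
\begin{cases}
0\le\rho_0\in L^1(\Omega)\cap L^\ga(\Omega),\quad\na\rho_0^{\al-1/2}\in L^2(\Omega),\\
m_0=\sqrt{\rho_0}\,z_0\ \text{ for some }z_0\in L^2(\Omega).
\end{cases}
\end{equation}

\begin{definition}\label{def}
A pair $(\rho,u)$ with $\rho\ge0$ is a global weak solution to \eqref{ns}--\eqref{ic} if, for every $T>0$,
\begin{equation}\label{class}
\begin{gathered}
\rho\in L^\infty(0,T;L^1(\Omega)\cap L^\ga(\Omega)),\qquad\na\rho^{(\ga+\al-1)/2}\in L^2(0,T;L^2(\Omega)),\\
\sqrt\rho\,u,\ \na\rho^{\al-1/2}\in L^\infty(0,T;L^2(\Omega)),
\end{gathered}
\end{equation}
and if, for all scalar $\psi$ and vector-valued $\phi$ in $C_c^\infty(\Omega\times[0,\infty))$,
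\begin{gather}
\int\rho_0\psi(\cdot,0)\,dx+\iint(\rho\psi_t+\rho u\cdot\na\psi)\,dxdt=0,\label{w1}\\
\int m_0\cdot\phi(\cdot,0)\,dx+\iint(\rho u\cdot\phi_t+\rho u\otimes u:\na\phi+\rho^\ga\dv\phi)\,dxdt=\langle\bS,\na\phi\rangle.\label{w2}
\end{gather}
Here $\bS=\Lambda(\rho^\al\na u)$, where $\Lambda(M)=M^{\rm sym}+\theta M^{\rm antisym}+(\al-1)({\rm tr}\,M)\I$ and $\rho^\al\na u$ stands for the distribution
\begin{equation}\label{visc}
\rho^\al\na u\triangleq\na\big(\rho^{\al-1/2}\sqrt\rho\,u\big)-\frac{2\al}{2\al-1}\sqrt\rho\,u\otimes\na\rho^{\al-1/2}.
\end{equation}
\end{definition}

Such a pair satisfies \cite[Definition 1.1]{LX} on every interval $(0,T)$. Indeed, the three viscous brackets used there are the pairings with \eqref{visc}, its transpose and its trace, and \eqref{class} places \eqref{visc} in $L^\infty(0,T;W^{-1,1}_{\rm loc})$. Test functions that merely vanish at $t=T$ are admitted after a cutoff in time.

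Our main result is the following.

\begin{theorem}\label{main}
Let $N\in\{2,3\}$, $\Omega=\T^N$ or $\R^N$, and $\theta\in\{0,1\}$. Suppose that
\begin{equation}\label{range}
\al>1-\frac1N,\qquad\ga>1,\qquad\ga\ge2\al-1.
\end{equation}
Then \eqref{ns}--\eqref{ic} has a global weak solution for all initial data satisfying \eqref{data}.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains Theorems 1.1--1.4 of \cite{LX}. For $N=2$, \eqref{range} is exactly their range. For $N=3$ they assume $\ga\in(1,3)$ and one of the following, each of which implies \eqref{range}:
\begin{itemize}
\item $\theta=1$, $\al\in[3/4,1]$ and $\ga<6\al-3$;
\item $\theta=1$, $\al\in(1,2)$ and $2\al-1\le\ga\le3\al-1$;
\item $\theta=0$ and $\al=1$.
\end{itemize}
Their data satisfy the first line of \eqref{data}, $m_0=0$ a.e.\ on $\{\rho_0=0\}$, and $\rho_0^{-1-\eta}|m_0|^{2+\eta}\in L^1$ for some $\eta>0$. The second line of \eqref{data} then follows from H\"older's inequality, because
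\[
\rho_0^{-1}|m_0|^2=\big(\rho_0^{-1-\eta}|m_0|^{2+\eta}\big)^{2/(2+\eta)}\rho_0^{\eta/(2+\eta)}.
\]
\end{remark}

\begin{remark}
The proof in \cite{LX} also yields smooth approximate solutions and the Mellet-Vasseur bound. These are not part of the theorems stated there, and we do not obtain them. Nor do we treat the non-power viscosities or the case $\ga<2\al-1$ that are allowed on $\T^3$ in \cite{BVY}.
\end{remark}

Let us explain the proof and the origin of its ingredients. In terms of the effective velocity $w=u+\na h(\rho)/(2\rho)$, the continuity equation is
\[
\rho_t+\dv(\rho w)=\tfrac12\Delta h(\rho).
\]
We modify $h$ so that this equation is uniformly parabolic, and we add
\[
\ve\dv(h\na w)-\ve|w|^6w
\]
to the momentum equation. The damping acts on $w$ rather than on $u$, and it carries no factor of $\rho$. The entropy estimate uses no test function in the momentum equation other than $w$. Hence the new terms have the right sign, and the estimate survives a Galerkin projection. It bounds the drift $w$ in $L^8$, which bounds $\rho$ and $1/\rho$ independently of the Galerkin dimension. The approximate solutions thus have no vacuum and lie in $L^2(0,T;H^1)$, so their velocity can be truncated by the ordinary chain rule. Finally, the damping is $O(\ve^{1/8})$ in $L^1$ and drops out of the truncated equation.

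The contribution of this paper is this choice of approximation. The tools are known. The entropy is the $\kappa$-entropy of \cite{BDZ} with $\kappa=1/2$, and Galerkin schemes for the effective velocity appear in J\"ungel \cite{Ju} and in \cite{BDZ}. Drag terms in $u$ go back to \cite{BD}, and $h$ is also modified in \cite{LX,BVY}. Pointwise density bounds are obtained by a De Giorgi argument in \cite{LX}. For capillary fluids they have been derived from the integrability of an effective velocity in \cite{AS,Ha,GHMZ}, among others. We use the iteration of Moser and Alikakos \cite{Al}. The last limit follows the truncation idea of \cite{LV}, and we reach the whole space through expanding tori as in \cite{CCH,AHS}. Apart from textbook analysis, the only result we quote is the classical solvability of a scalar uniformly parabolic equation (Lemma \ref{scalar}).

Section 2 proves Theorem \ref{main} on the torus. Section 3 gives the one additional step needed for the Cauchy problem.

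\section{Proof of Theorem \ref{main}: $\Omega=\T^N$}

Condition \eqref{range} is assumed from now on.

\subsection{A priori estimates}\label{sec-ap}

For $\ve\in(0,1)$ and $s\ge0$, define
\begin{equation}\label{he}
h_\ve(s)=s\,r_\ve(s)^{\al-1},\qquad r_\ve(s)=\frac{s+\ve}{1+\ve s},\qquad g_\ve(s)=sh_\ve'(s)-h_\ve(s).
\end{equation}
The number $r_\ve(s)$ lies in $[\ve,1/\ve]$ and between $1$ and $s$. Differentiation gives
\[
g_\ve=(\al-1)\tau_\ve h_\ve,\qquad h'_\ve=\big(1+(\al-1)\tau_\ve\big)r_\ve^{\al-1},\qquad
\tau_\ve(s)\triangleq\frac{s}{s+\ve}-\frac{\ve s}{1+\ve s}\in[0,1].
\]
Thus $h_\ve'$ lies between two positive constants depending on $\ve$. With $C$ independent of $\ve$,
\begin{equation}\label{hb}
C^{-1}\min\{1,s^{\al-1}\}\le h_\ve'(s),\ \frac{h_\ve(s)}s\le C\max\{1,s^{\al-1}\},\qquad|g_\ve|\le Ch_\ve.
\end{equation}
As $\ve\to0$, the functions $h_\ve,h_\ve',g_\ve$ tend to $s^\al,\al s^{\al-1},(\al-1)s^\al$ locally uniformly on $(0,\infty)$. Since $({\rm tr}\,M)^2\le N|M|^2$ for every matrix $M$,
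\begin{equation}\label{coer}
h_\ve|M|^2+g_\ve({\rm tr}\,M)^2\ge\nu h_\ve|M|^2,\qquad\nu\triangleq\min\{1,1+N(\al-1)\}>0.
\end{equation}

In this subsection and the next, we fix $\ve$, a time $T$, a torus $Q=\R^N/\ell\mathbb Z^N$ of any size, and smooth data $\rho_*>0$ and $u_*$ on $Q$. We write $Q_T=Q\times(0,T)$, $\int=\int_Q$, $\|\cdot\|_p=\|\cdot\|_{L^p(Q)}$, $h=h_\ve(\rho)$ and $g=g_\ve(\rho)$. Set
\begin{equation}\label{vw}
v=\frac{\na h}{\rho},\qquad w=u+\frac v2,\qquad\bL u=h\D u+g\dv u\,\I,
\end{equation}
and let $v_*,w_*$ be the fields associated with $(\rho_*,u_*)$. Note that $v=\na\varphi(\rho)$ with $\varphi'(s)=h_\ve'(s)/s$, so $\na v$ is symmetric. The approximate problem is
\begin{equation}\label{app}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\na\rho^\ga=\dv\bG-\ve|w|^6w,\\
(\rho,u)|_{t=0}=(\rho_*,u_*),
\end{cases}
\end{equation}
where $\bG\triangleq\bL u+\theta h\A u+\ve h\na w$.

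For a regular positive density, the continuity equation alone gives $h_t+\dv(hu)+g\dv u=0$. The gradient of this relation is the BD identity
\begin{equation}\label{bd}
(\rho v)_t+\dv(\rho v\otimes u)=-\dv\big(h(\na u)^{\rm tr}+g\dv u\,\I\big)=-\dv(\bL u-h\A u).
\end{equation}
Multiplying by $v$ and using the symmetry of $\na v$, we find
\begin{equation}\label{bd2}
\frac12\frac d{dt}\int\rho|v|^2dx=\int\bL u:\na v\,dx.
\end{equation}

Adding half of \eqref{bd} to the momentum equation yields an equation for $\rho w$, and this is the equation we discretize. Let $X_n$ be the space of $\R^N$-valued trigonometric polynomials on $Q$ of degree at most $n$, with the $L^2$ norm and orthogonal projection $\Pi_n$. We seek $w\in C^1([0,T];X_n)$ and $\rho>0$ such that
\begin{align}
&\rho_t+\dv(\rho w)=\tfrac12\Delta h_\ve(\rho),&&\rho(0)=\rho_*,\label{g1}\\
&\frac d{dt}\int\rho w\cdot\psi\,dx=\langle F(\rho,w),\psi\rangle\quad\text{for all }\psi\in X_n,&&w(0)=\Pi_nw_*.\label{g2}
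\end{align}
Here $u\triangleq w-v/2$, so that \eqref{g1} is the continuity equation, and
\begin{gather*}
\langle F(\rho,w),\psi\rangle\triangleq\int(\rho w\otimes u+\rho^\ga\I-\Sigma):\na\psi\,dx-\ve\int|w|^6w\cdot\psi\,dx,\\
\Sigma\triangleq\tfrac12\bL u+(\theta+\tfrac12)h\A u+\ve h\na w.
\end{gather*}

Equation \eqref{g1} is solved in the following classical sense.

\begin{lemma}\label{scalar}
For each $w\in C^{1/2}([0,T];X_n)$, problem \eqref{g1} has a unique classical solution. It is bounded in the parabolic H\"older space $C^{2+1/2,\,1+1/4}(\overline{Q_T})$ when $w$ ranges over a bounded subset of $C^{1/2}([0,T];X_n)$. Moreover, $\na\rho_t$ and $\na^3\rho$ are continuous, and
\begin{equation}\label{mp}
e^{-I}\min\rho_*\le\rho\le e^{I}\max\rho_*,\qquad I=\int_0^T\|\dv w\|_\infty\,dt.
\end{equation}
\end{lemma}

Once $h_\ve$ is extended smoothly to $\R$ with derivative between two positive constants, the first two assertions are the standard theory of quasilinear uniformly parabolic equations in divergence form \cite[Chapter V, Theorem 8.1]{LSU}. Periodicity follows from uniqueness. As $w$ is smooth in $x$, the linear Schauder estimates \cite[Chapter IV, Theorem 5.1]{LSU} apply to spatial difference quotients and give the extra derivative. The bound \eqref{mp} is the maximum principle.

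In the next two lemmas, $(\rho,w)$ solves \eqref{g1}--\eqref{g2} on some interval $[0,T']\subset[0,T]$. Put
\[
E_*\triangleq\int\big(\rho_*|u_*|^2+\rho_*|v_*|^2+\rho_*+\rho_*^\ga\big)dx.
\]
We only consider $n$ so large that $\int\rho_*|\Pi_nw_*|^2dx\le3E_*$. The first estimate combines the energy and the BD entropy.

\begin{lemma}\label{entropy}
There is a constant $C$ depending only on $N,\al,\ga$ such that
\begin{equation}\label{ent}
\begin{aligned}
&\sup_{0\le t\le T'}\int\big(\rho|u|^2+\rho|v|^2+\rho+\rho^\ga\big)dx+\int_0^{T'}\!\!\int\big(h|\na u|^2+\rho^{\ga-2}h_\ve'(\rho)|\na\rho|^2\big)dxdt\\
&\qquad+\ve\int_0^{T'}\!\!\int\big(h|\na w|^2+|w|^8\big)dxdt\le CE_*.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
At each time take $\psi=w(t)$ in \eqref{g2}. By the continuity equation,
\[
\frac12\frac d{dt}\int\rho|w|^2dx+\int w\cdot\na\rho^\ga dx+\int\Sigma:\na w\,dx+\ve\int|w|^8dx=0,
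\]
and
\[
\int w\cdot\na\rho^\ga dx=\frac1{\ga-1}\frac d{dt}\int\rho^\ga dx+\frac\ga2\int\rho^{\ga-2}h_\ve'(\rho)|\na\rho|^2dx.
\]
Since $\na w=\D u+\A u+\frac12\na v$ and $\na v$ is symmetric,
\[
\Sigma:\na w=\tfrac12\bL u:\D u+(\theta+\tfrac12)h|\A u|^2+\ve h|\na w|^2+\tfrac14\bL u:\na v.
\]
By \eqref{coer}, the first two terms add up to at least $\frac\nu2h|\na u|^2$. By \eqref{bd2}, the integral of the last term is $\frac18\frac d{dt}\int\rho|v|^2dx$. Therefore
\begin{align*}
&\frac d{dt}\int\Big(\frac{\rho|w|^2}2+\frac{\rho|v|^2}8+\frac{\rho^\ga}{\ga-1}\Big)dx\\
&\qquad+\int\Big(\frac\nu2h|\na u|^2+\frac\ga2\rho^{\ga-2}h_\ve'(\rho)|\na\rho|^2+\ve h|\na w|^2+\ve|w|^8\Big)dx\le0.
\end{align*}
Integrate in time, and use $u=w-v/2$ and the conservation of mass.
\end{proof}

The last term in \eqref{ent} now gives both density bounds by one computation.

\begin{lemma}\label{bounds}
There is a constant $C$ depending on $\ve,T,Q,\rho_*,u_*$, but not on $n$ or $T'$, such that
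\begin{equation}\label{ul}
C^{-1}\le\rho\le C\quad\text{on }Q\times[0,T'].
\end{equation}
\end{lemma}

\begin{proof}
Let $c_0=\inf h_\ve'>0$. For real $q$ of either sign with $|q|\ge2$, set $y=\rho^{q/2}$. Multiplying \eqref{g1} by $q\rho^{q-1}$ gives
\[
\frac d{dt}\int y^2dx+\frac{2(q-1)}q\int h_\ve'(\rho)|\na y|^2dx=2(q-1)\int y\,w\cdot\na y\,dx.
\]
Here $2(q-1)/q\ge1$. Since $N\le3$, interpolation and the Sobolev inequality yield
\[
\|y\|_{8/3}\le\|y\|_1^{1/4}\|y\|_6^{3/4}\le C\|y\|_1^{1/4}\|\na y\|_2^{3/4}+C\|y\|_1.
\]
By the inequalities of H\"older and Young, the right-hand side of the identity is thus at most
\[
3|q|\,\|w\|_8\|y\|_{8/3}\|\na y\|_2\le c_0\|\na y\|_2^2+Cq^8\big(1+\|w\|_8^8\big)\|y\|_1^2.
\]
Consequently, with $C$ independent of $q$,
\begin{equation}\label{moser}
\frac d{dt}\int\rho^qdx\le Cq^8\big(1+\|w\|_8^8\big)\Big(\int\rho^{q/2}dx\Big)^2,
\end{equation}
and the time integral of $1+\|w\|_8^8$ is bounded by \eqref{ent}.

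Let $z$ be either $\rho$ or $1/\rho$, and put $M_j=\max\{\|z(0)\|_\infty,\sup_t\|z(t)\|_{2^j}\}$. For $|q|=2$, \eqref{moser} and the inequalities of Cauchy-Schwarz and Gronwall bound $M_1$. For $|q|=2^j$ with $j\ge2$, integrating \eqref{moser} gives $M_j\le(C2^{8j})^{2^{-j}}M_{j-1}$. The product of these factors converges, so $\sup z\le CM_1$.
\end{proof}

\subsection{Approximate solutions}\label{sec-as}

We can now solve \eqref{app}.

\begin{lemma}\label{exist}
Problem \eqref{app} has a distributional solution on $Q\times[0,T)$ which satisfies \eqref{ent} and \eqref{ul} with $T'=T$ (in the almost everywhere sense), and
\begin{equation}\label{reg}
u,v\in L^2(0,T;H^1(Q)),\qquad u,\na\rho\in L^4(Q_T).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: solving \eqref{g1}--\eqref{g2}.} By \eqref{ent} and \eqref{ul}, there is $R>\|w_*\|_2$ such that every solution on any $[0,T']\subset[0,T]$ satisfies $\|w(t)\|_2<R$ there. Let $J$ be the nearest point projection of $X_n$ onto its closed ball of radius $R$. For $M>0$, the set
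\[
\mathcal K=\big\{\bar w:\ \|\bar w(t)\|_2\le R,\ \|\bar w(t)-\bar w(s)\|_2\le M|t-s|^{1/2}\big\}
\]
is convex and compact in $C([0,T];X_n)$. Given $\bar w\in\mathcal K$, let $\rho$ solve \eqref{g1} with drift $\bar w$, and put $\bar u=\bar w-v/2$. Define $w\in C^1([0,T];X_n)$ by the linear system
\begin{equation}\label{lin}
\int\rho(t)w(t)\cdot\psi\,dx=\int\rho_*\Pi_nw_*\cdot\psi\,dx+\int_0^t\langle F(\rho,\bar w),\psi\rangle\,ds,\qquad\psi\in X_n.
\end{equation}

The following bounds may depend on $n$ and $R$, but they do not depend on $M$. By \eqref{mp}, $\rho$ and $1/\rho$ are bounded. By \eqref{bd2} for $\bar u$ and \eqref{coer},
\[
\frac d{dt}\int\rho|v|^2dx+\frac\nu2\int h|\na v|^2dx\le C\int h|\na\bar w|^2dx.
\]
So $v$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, and $F(\rho,\bar w)$ is bounded in $L^2(0,T;X_n^*)$. In a basis $(\psi_i)$ of $X_n$, the matrix $\int\rho\psi_i\cdot\psi_j\,dx$ of \eqref{lin} is uniformly positive definite, and its time derivative $\int\rho\bar u\cdot\na(\psi_i\cdot\psi_j)dx$ is bounded. Hence $\|w_t\|_{L^2(0,T;X_n)}\le M_0$ with $M_0$ independent of $M$.

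Choose $M=M_0$. As $J$ is $1$-Lipschitz, $\bar w\mapsto Jw$ maps $\mathcal K$ into itself. This map is continuous, because the H\"older bound and the uniqueness in Lemma \ref{scalar} make $\bar w\mapsto\rho$ continuous from $\mathcal K$ to $C([0,T];C^2(Q))$. Schauder's theorem gives a fixed point $\bar w=Jw$. Up to the first time at which $\|w\|_2=R$, we have $\bar w=w$, and $(\rho,w)$ solves \eqref{g1}--\eqref{g2}. By the choice of $R$, there is no such time. We obtain a solution $(\rho_n,w_n)$ on $[0,T]$.

\emph{Step 2: the limit $n\to\infty$.} By \eqref{ent} and \eqref{ul}, the fields $u_n$, $w_n$ and $v_n=2(w_n-u_n)$ are bounded in $L^2(0,T;H^1)$, and $w_n$ is bounded in $L^8(Q_T)$. Also,
\[
\|v_n\|_4^4=-\int\varphi(\rho_n)\dv(|v_n|^2v_n)\,dx\le C\|v_n\|_4^2\|\na v_n\|_2.
\]
Thus $v_n$, $\na\rho_n$ and $u_n$ are bounded in $L^4(Q_T)$. It follows that $\rho_n$, $\rho_nv_n$ and $\rho_nw_n$ are bounded in $L^2(0,T;H^1)$, so their Fourier tails in $x$ are uniformly small in $L^2(Q_T)$. Each fixed Fourier coefficient of these three functions is bounded in $W^{1,1}(0,T)$ for large $n$, by \eqref{g1}, \eqref{bd} and \eqref{g2} respectively. The three sequences are therefore precompact in $L^2(Q_T)$.

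In view of \eqref{ul}, along a subsequence $\rho_n,u_n,v_n,w_n$ converge almost everywhere and in $L^2(Q_T)$, and their gradients converge weakly in $L^2(Q_T)$. The damping $|w_n|^6w_n$ is bounded in $L^{8/7}(Q_T)$ and hence converges in $L^1(Q_T)$. Subtracting half of \eqref{bd} from \eqref{g2} gives the momentum equation of \eqref{app} tested against $X_n$, with initial momentum $\rho_*(\Pi_nw_*-v_*/2)\to\rho_*u_*$. All terms in this equation, in the continuity equation and in \eqref{vw} now pass to the limit. The estimates persist by lower semicontinuity.
\end{proof}

Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$, where $B_r=\{y\in\R^N:|y|<r\}$. For $R\ge1$ set $\beta_R(y)=\zeta(y/R)y$. Then
\begin{equation}\label{beta}
\beta_R(y)=y\ \text{ for }|y|\le R,\qquad|\beta_R(y)|\le|y|,\qquad|\beta_R'|\le C,\qquad|\beta_R''|\le C/R.
\end{equation}
Since the approximate solution has no vacuum, the equation for its truncated velocity is a plain chain rule.

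\begin{lemma}\label{trunc}
The solution of Lemma \ref{exist} satisfies, in the sense of distributions and with initial value $\rho_*\beta_R(u_*)$,
\begin{equation}\label{ren}
(\rho\beta_R(u))_t+\dv\big(\rho\beta_R(u)\otimes u-\beta_R'(u)\bG\big)+\beta_R'(u)\na\rho^\ga=-\ve\beta_R'(u)|w|^6w-\mathcal R,
\end{equation}
where $\mathcal R=\sum_{i,j,l}(\partial_i\partial_l\beta_R)(u)\,\bG_{ij}\partial_ju_l$. Moreover, $\|\mathcal R\|_{L^1(Q_T)}\le CE_*/R$ with $C$ depending only on $N,\al,\ga$ and $\zeta$.
\end{lemma}

\begin{proof}
By \eqref{ul} and \eqref{reg}, $U=(\rho,\rho u)$ belongs to $L^2(0,T;H^1)$ and takes values in a convex set $\mathcal C=[C^{-1},C]\times\R^N$. It solves $U_t=\dv G+f$ with
\[
G=(0,\bG)\in L^2(Q_T),\qquad f=-\big(\dv(\rho u),\ \dv(\rho u\otimes u)+\na\rho^\ga+\ve|w|^6w\big)\in L^1(Q_T).
\]
The function $\Phi(\rho,m)=\rho\beta_R(m/\rho)$ is smooth on $\mathcal C$ with bounded derivatives. We claim that
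\begin{equation}\label{chain}
\Phi(U)_t=\dv(\Phi'(U)G)-\sum_j\Phi''(U)(\partial_jU,G_j)+\Phi'(U)f,
\end{equation}
where $G_j$ is the $j$th column of $G$. For $t<0$, extend $U$ by its initial value and $G,f$ by zero. Then $U_t=\dv G+f$ holds on $Q\times(-\infty,T)$. The space-time mollifications of $U,G,f$ satisfy the same equation, and hence \eqref{chain}. Locally in time they converge in $L^2_tH^1_x$, $L^2$ and $L^1$ respectively. Along a subsequence, the factors $\Phi'$ and $\Phi''$ converge boundedly almost everywhere. This proves \eqref{chain} on $Q\times(-\infty,T)$, which includes the initial condition.

Now $\Phi_\rho=\beta_R(u)-\beta_R'(u)u$ and $\Phi_m=\beta_R'(u)$, so
\[
\Phi_\rho\dv(\rho u)+\Phi_m\dv(\rho u\otimes u)=\dv(\rho\beta_R(u)\otimes u).
\]
Thus \eqref{chain} is \eqref{ren}. Finally, $|\mathcal R|\le CR^{-1}(h|\na u|^2+\ve h|\na w|^2)$, and \eqref{ent} applies.
\end{proof}

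\subsection{Compactness results}\label{sec-c}

Let $Q=\Omega=\T^N$. We begin by approximating the data. The function $f=\rho_0^{\al-1/2}$ lies in $H^1\cap L^p$, where $p=2\ga/(2\al-1)\ge2$. Mollifying $f$ and adding a small constant gives smooth functions $f_k>0$ which approach $f$ in $H^1\cap L^p$. Then $\rho_{0k}\triangleq f_k^{2/(2\al-1)}$ approaches $\rho_0$ in $L^\ga$, and hence in $L^1$. Take smooth $z_k$ approaching $z_0$ in $L^2$, and set $u_{0k}=z_k/\sqrt{\rho_{0k}}$.

Only now do we choose $\ve_k\in(0,1/k)$, so small that $h_{\ve_k}'(s)\le2\al s^{\al-1}$ on the range of $\rho_{0k}$, which is a compact subset of $(0,\infty)$. Then $\rho_{0k}|v_{0k}|^2\le C|\na f_k|^2$. Writing $E_k$ for the quantity $E_*$ of these data, we have
\begin{equation}\label{dk}
\sup_kE_k<\infty,\qquad(\rho_{0k},\rho_{0k}u_{0k})\to(\rho_0,m_0)\ \text{ in }L^1_{\rm loc}.
\end{equation}

Let $(\rho_k,u_k)$ be the solution of Lemma \ref{exist} with these data, $\ve=\ve_k$ and $T=k$. Write $h_k=h_{\ve_k}$, $g_k=g_{\ve_k}$, and let $\bS_k$ be the stress \eqref{stress} formed with $h_k,g_k,\rho_k,u_k$. We regard all functions as periodic functions on $\R^N$. For functions of $(x,t)$, the subscript ``loc'' refers to the sets $K\times(0,T)$ with $K$ a ball and $T<\infty$. Constants may depend on $K$ and $T$ but not on $k$, and we pass to subsequences without comment.

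By \eqref{dk}, the bound \eqref{ent} is uniform in $k$. Since $\al\le\ga$, \eqref{hb} shows that $h_k(\rho_k)$ is bounded in $L^1_{\rm loc}$. H\"older's inequality and \eqref{ent} then give, in the norm of $L^1(K\times(0,T))$,
\begin{equation}\label{small}
\|\bS_k\|\le C,\qquad\|\ve_kh_k(\rho_k)\na w_k\|\le C\ve_k^{1/2},\qquad\big\|\ve_k|w_k|^7\big\|\le C\ve_k^{1/8}.
\end{equation}

The density and the momentum can be treated together.

\begin{lemma}\label{ae}
There are $\rho\ge0$ and $u$ such that $(\rho_k,\rho_ku_k)\to(\rho,\rho u)$ in $L^1_{\rm loc}$ and almost everywhere. In particular, $u_k\to u$ almost everywhere on $\{\rho>0\}$.
\end{lemma}

\begin{proof}
Let $U_k=(\rho_k,\rho_ku_k)$ and let $\eta_\delta$ be a mollifier in $x$. By \eqref{ent} and \eqref{small}, the fluxes and the damping in \eqref{app} are bounded in $L^1_{\rm loc}$. For fixed $\delta$, the sequence $U_k*\eta_\delta$ is thus bounded in $W^{1,1}(K\times(0,T))$, and hence precompact in $L^1_{\rm loc}$. We show that it approximates $U_k$ uniformly in $k$.

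Take $\chi_R\in C_c^\infty(0,\infty)$ with $0\le\chi_R\le1$ and $\chi_R=1$ on $[1/R,R]$, and set
\[
V_k=\chi_R(\rho_k)\big(\rho_k,\rho_k\beta_R(u_k)\big).
\]
On the support of $\chi_R$, both $h_k$ and $h_k'$ are bounded below uniformly in $k$ by \eqref{hb}. So \eqref{ent} bounds $\na V_k$ in $L^2_{\rm loc}$ by a constant $C_R$. Also $|U_k-V_k|\le\rho_k(1+|u_k|)1_{A_k}$, where $A_k=\{\rho_k<1/R\}\cup\{\rho_k>R\}\cup\{|u_k|>R\}$. By \eqref{ent},
\[
\int_0^T\!\!\int_K\rho_k1_{A_k}\,dxdt\le C(R^{-1}+R^{1-\ga}+R^{-2}).
\]
Using these bounds on a slightly larger ball, with the Cauchy-Schwarz inequality, we get
\[
\|U_k-U_k*\eta_\delta\|_{L^1(K\times(0,T))}\le C(R^{-1}+R^{1-\ga})^{1/2}+C_R\delta.
\]
Choosing first $R$ and then $\delta$ shows that $U_k$ is precompact in $L^1_{\rm loc}$.

Let $(\rho,m)$ be a limit, in $L^1_{\rm loc}$ and almost everywhere. By Fatou's lemma, $\liminf|\rho_ku_k|^2/\rho_k$ is finite almost everywhere, so $m=0$ almost everywhere on $\{\rho=0\}$. Set $u=m/\rho$ on $\{\rho>0\}$ and $u=0$ elsewhere.
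\end{proof}

All remaining strong convergences come from the next lemma.

\begin{lemma}\label{vitali}
Let $b=\ga+|\al-1|$. Let $\omega_k,\omega$ be continuous on $[0,\infty)$ with $\omega_k\to\omega$ locally uniformly on $(0,\infty)$. Suppose that $\omega_k(s)^2\le C(s^c+s^b)$ for some $c\in(0,b]$. Then, for every bounded continuous function $B$ on $\R^N$,
\[
\omega_k(\rho_k)B(u_k)\to\omega(\rho)B(u)\quad\text{in }L^2_{\rm loc}.
\]
\end{lemma}

\begin{proof}
Convergence holds almost everywhere on $\{\rho>0\}$ by Lemma \ref{ae}. It also holds on $\{\rho=0\}$, where $\omega_k(\rho_k)\to0=\omega(0)$. By Vitali's theorem, it suffices to bound $\rho_k$ in $L^q_{\rm loc}$ for some $q>b$.

Let $a=\min\{\al,1\}$ and $y_k=\max\{\rho_k,1\}^{(\ga+a-1)/2}$. Then $y_k^2\le1+\rho_k^\ga$, and $|\na y_k|^2\le C\rho_k^{\ga-2}h_k'(\rho_k)|\na\rho_k|^2$ by \eqref{hb}. So $y_k$ is bounded in $L^2(0,T;H^1(K))$. Put
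\[
\lambda=\max\{\tfrac12,2(1-\al)\}<\frac2N,\qquad q=\ga+a-1+\lambda\ga.
\]
As $H^1(K)\subset L^{2/(1-\lambda)}(K)$, H\"older's inequality gives
\[
\int_0^T\!\!\int_K\rho_k^q\,dxdt\le\int_0^T\|y_k\|_{L^{2/(1-\lambda)}(K)}^2\Big(\int_K\rho_k^\ga dx\Big)^\lambda dt\le C.
\]
If $\al\le1$, then $q-b=\lambda\ga-2(1-\al)>0$. If $\al>1$, then $q-b=\ga/2-(\al-1)\ge1/2$.
\end{proof}

Lemma \ref{vitali} applies to the fixed weights $s^{1/2}$ and $s^{\ga/2}$, and to
\begin{equation}\label{weights}
\begin{aligned}
&h_k^{1/2}\to s^{\al/2},\qquad g_kh_k^{-1/2}\to(\al-1)s^{\al/2},\\
&\mu_k(s)\triangleq\ga\big(s^\ga/h_k'(s)\big)^{1/2}\to\mu(s)\triangleq\ga\al^{-1/2}s^{(\ga+1-\al)/2},\\
&\sigma_k(s)\triangleq\int_0^sr^{-1/2}h_k'(r)\,dr\to\sigma(s)\triangleq\frac{2\al}{2\al-1}s^{\al-1/2},\\
&\pi_k(s)\triangleq\int_0^s\big(r^{\ga-2}h_k'(r)\big)^{1/2}dr\to\pi(s)\triangleq\frac{2\sqrt\al}{\ga+\al-1}s^{(\ga+\al-1)/2}.
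\end{aligned}
\end{equation}
Indeed, by \eqref{hb} their squares are bounded by sums of powers of $s$ with exponents among $1$, $\al$, $2\al-1$, $\ga$ and $\ga\pm(\al-1)$. All of these lie in $(0,b]$ by \eqref{range}.

It remains to identify the limits of the gradients.

\begin{lemma}\label{grad}
The pair $(\rho,u)$ satisfies \eqref{class}. The distributions $\na\rho^\ga$ and $\rho^\al\na u$, the latter defined by \eqref{visc}, belong to $L^1_{\rm loc}$. For each $R$, with $\bS=\Lambda(\rho^\al\na u)$,
\begin{equation}\label{wl}
\beta_R'(u_k)\na\rho_k^\ga\rightharpoonup\beta_R'(u)\na\rho^\ga,\qquad\beta_R'(u_k)\bS_k\rightharpoonup\beta_R'(u)\bS\qquad\text{weakly in }L^1_{\rm loc}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ent} and Lemma \ref{vitali}, there is a matrix field $\bM$ such that
\[
\sqrt{\rho_k}\,v_k=\na\sigma_k(\rho_k)\rightharpoonup\na\sigma(\rho),\qquad\na\pi_k(\rho_k)\rightharpoonup\na\pi(\rho),\qquad\bM_k\triangleq h_k(\rho_k)^{1/2}\na u_k\rightharpoonup\bM
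\]
weakly in $L^2_{\rm loc}$. Lower semicontinuity and Fatou's lemma in \eqref{ent} give \eqref{class}. In each product below, one of these sequences is multiplied by a factor that converges strongly in $L^2_{\rm loc}$ by Lemma \ref{vitali}.

For the pressure, we have $\na\rho_k^\ga=\mu_k(\rho_k)\na\pi_k(\rho_k)$ and $\rho_k^\ga\to\rho^\ga$ in $L^1_{\rm loc}$. Hence $\na\rho^\ga=\mu(\rho)\na\pi(\rho)\in L^1_{\rm loc}$. Using the factor $\mu_k(\rho_k)\beta_R'(u_k)$ gives the first limit in \eqref{wl}.

For the stress, we have
\[
\bS_k=h_k(\rho_k)^{1/2}\big(\bM_k^{\rm sym}+\theta\bM_k^{\rm antisym}\big)+(g_kh_k^{-1/2})(\rho_k)({\rm tr}\,\bM_k)\I,
\]
so $\beta_R'(u_k)\bS_k\rightharpoonup\beta_R'(u)\Lambda(\rho^{\al/2}\bM)$. To identify $\rho^{\al/2}\bM$, start from the product rule
\[
h_k(\rho_k)^{1/2}\beta_R'(u_k)\bM_k=\na\big(h_k(\rho_k)\beta_R(u_k)\big)-\sqrt{\rho_k}\,\beta_R(u_k)\otimes\na\sigma_k(\rho_k).
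\]
Letting $k\to\infty$ yields
\[
\rho^{\al/2}\beta_R'(u)\bM=\na\big(\rho^\al\beta_R(u)\big)-\sqrt\rho\,\beta_R(u)\otimes\na\sigma(\rho).
\]
The functions $\rho^{\al/2}|\bM|$, $\rho^\al|u|=\rho^{\al-1/2}\sqrt\rho\,|u|$ and $\sqrt\rho\,|u||\na\sigma(\rho)|$ are locally integrable. By \eqref{beta} and dominated convergence, we may let $R\to\infty$. This shows that $\rho^{\al/2}\bM$ is the distribution \eqref{visc}.
\end{proof}

\subsection{Proof of Theorem \ref{main}: $\Omega=\T^N$}\label{sec-p}

By a partition of unity, it is enough to use test functions with compact support in $\R^N\times[0,\infty)$. The regularity \eqref{class} was proved in Lemma \ref{grad}, and \eqref{w1} follows from Lemma \ref{ae} and \eqref{dk}.

To prove \eqref{w2}, test \eqref{ren} for $(\rho_k,u_k)$ with $\phi$, and let $k\to\infty$ with $R$ fixed. The functions $\beta_R(y)$ and $\beta_R(y)\otimes y$ are bounded and continuous, so $\rho_k\beta_R(u_k)$ and $\rho_k\beta_R(u_k)\otimes u_k$ converge in $L^1_{\rm loc}$ by Lemma \ref{vitali}. The pressure and the stress converge by \eqref{wl}. The two added terms vanish by \eqref{small}. The remainder $\mathcal R$ contributes at most $C/R$. Replacing the initial value $\rho_{0k}\beta_R(u_{0k})$ by $\rho_{0k}u_{0k}$ also costs at most $C/R$, since $|\beta_R(y)-y|\le|y|^2/R$. With \eqref{dk}, we conclude that
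\begin{align*}
\bigg|\int m_0\cdot\phi(\cdot,0)\,dx&+\iint\big(\rho\beta_R(u)\cdot\phi_t+\rho\beta_R(u)\otimes u:\na\phi\big)dxdt\\
&-\iint\big((\beta_R'(u)\bS):\na\phi+(\beta_R'(u)\na\rho^\ga)\cdot\phi\big)dxdt\bigg|\le\frac CR,
\end{align*}
where $C$ does not depend on $R$.

As $R\to\infty$, we have $\beta_R(u)\to u$ and $\beta_R'(u)\to\I$ pointwise. The integrands are dominated by a multiple of $\rho|u|+\rho|u|^2+|\bS|+|\na\rho^\ga|\in L^1_{\rm loc}$. Passing to the limit and integrating the pressure term by parts gives \eqref{w2}. This proves Theorem \ref{main} for $\Omega=\T^N$. \qed

\section{Proof of Theorem \ref{main}: Cauchy problem}

Let $\Omega=\R^N$. Sections \ref{sec-ap} and \ref{sec-as} apply to a torus of any size, and the constants in \eqref{ent} and Lemma \ref{trunc} do not depend on that size. So we only need data satisfying \eqref{dk} on expanding tori.

Let $Q_k$ be the torus with period cell $(-3k,3k)^N$. With $f=\rho_0^{\al-1/2}$ and $\zeta_k(x)=\zeta(x/k)$, regard $\zeta_kf$ as a function on $Q_k$. We have
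\[
\|\na(\zeta_kf)\|_{L^2(Q_k)}^2\le2\|\na f\|_{L^2(\R^N)}^2+Ck^{-2}\int_{B_{2k}}\rho_0^{2\al-1}dx.
\]
If $\al\ge1$, the last integral is bounded, because $1\le2\al-1\le\ga$. If $\al<1$, H\"older's inequality bounds the last term by $Ck^{2N(1-\al)-2}\|\rho_0\|_{L^1}^{2\al-1}$, and $N(1-\al)<1$. In both cases the left-hand side is bounded in $k$.

The density corresponding to $\zeta_kf$ is $\tilde\rho_{0k}=\zeta_k^{2/(2\al-1)}\rho_0$. It is at most $\rho_0$ and equals $\rho_0$ on $B_k$. For each fixed $k$, apply the smoothing of Section \ref{sec-c} on $Q_k$ to $\zeta_kf$ and to $z_0|_{Q_k}$, so accurately that
\[
\|\na(f_k-\zeta_kf)\|_{L^2(Q_k)}+\|\rho_{0k}-\tilde\rho_{0k}\|_{L^1\cap L^\ga(Q_k)}+\|z_k-z_0\|_{L^2(Q_k)}\le1/k.
\]
Choose $u_{0k}$ and $\ve_k$ as there. Then \eqref{dk} holds, with $E_k$ computed on $Q_k$.

Let $(\rho_k,u_k)$ be the solution of Lemma \ref{exist} on $Q_k\times[0,k)$, extended periodically to $\R^N$. Each set $K\times(0,T)$ lies in $(-3k,3k)^N\times(0,k)$ for large $k$. The arguments of Sections \ref{sec-c} and \ref{sec-p} that follow \eqref{dk} take place on such sets only, so they apply without change. They produce $(\rho,u)$ on $\R^N\times(0,\infty)$ satisfying \eqref{w1} and \eqref{w2}. Finally, \eqref{ent} and lower semicontinuity give
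\[
\operatorname*{ess\,sup}_{0<t<T}\int_K\big(\rho|u|^2+|\na\sigma(\rho)|^2+\rho+\rho^\ga\big)dx+\int_0^T\!\!\int_K|\na\pi(\rho)|^2dxdt\le C\sup_kE_k,
\]
with $C$ independent of $K$ and $T$. Letting $K$ increase to $\R^N$ gives \eqref{class} and completes the proof of Theorem \ref{main}. \qed

\end{document}
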